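# A Short Proof that Whittle and Gittins Indices Are Computable in Subcubic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gast, Gaujal and Khun showed that $O(n^{2.5286})$ arithmetic operations suffice to test the indexability of an $n$-state restless bandit arm and to compute its Whittle or Gittins indices. We give a short proof of this theorem, with and without discounting. It uses two tools: (1) one application of the maximum principle, which justifies both the positive and the negative answers of the test, and (2) one simplex tableau whose updates are postponed, which does all the linear algebra. No matrix inversion routine and no Sherman–Morrison or Woodbury formula is needed. We also exhibit a four-state multichain arm with tied indices on which the original test can answer wrongly, and we repair this case within the same time bound.

## 1 Introduction

In a Markovian bandit problem, a controller repeatedly decides which of several Markov chains, called arms, to activate. If idle arms are frozen and rewards are discounted, ranking the arms by Gittins index is optimal [1]. Whittle [2] extended the index to *restless* arms, which keep moving when idle. His index exists only for *indexable* arms, so an algorithm has two tasks:

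- decide whether the arm is indexable;
- if it is, compute the index of each of its $n$ states.

Gast, Gaujal and Khun [3] carried out both tasks in time $O(n^{2.5286})$. The purpose of this paper is to simplify their proof.

**Related work.** The algorithm of [3] raises the price of activation and drops states one by one. This sweep descends from the adaptive-greedy algorithm, for which Niño-Mora gave cubic implementations based on parametric simplex tableaux [4, 5], and from its refinement by Akbarzadeh and Mahajan [6]. In [3], correctness is derived from a characterization of indexability and a series of lemmas on gain optimal and Bellman optimal policies. The running time comes from interleaving Sherman–Morrison recursions with Woodbury updates. We know of no other proof in the literature.

Our tools are not new. Postponing low-rank updates is a standard method for dynamic matrix inversion [7, 8], and van den Brand [9] used such data structures to perform a simplex pivot in time $O(n^{1.529})$. Lemma 3 is an elementary amortized version of that result. The maximum principle is classical, and the solutions of the average-reward optimality equations were described by Schweitzer and Federgruen [10]. Uniqueness of a unichain optimal policy with strictly positive gaps is proved in [3] and, for communicating models, also appears in [11, Lemma 9].

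**Contributions.** First, we reduce the correctness proof to one comparison lemma (Lemma 2), whose proof looks at where the difference of two bias vectors is largest and smallest.

Second, we implement the sweep with a single operation, the exchange of one element of a basis. This operation performs the initialization, detects multichain policies and updates the advantages. The resulting implementation differs from that of [3], but visits the same policies and has the same exponent.

Third, we correct one case. Theorem 1(i) of [3], in the arXiv text to which all our references point, can fail for a multichain arm with tied indices. One extra test restores the statement in full. This test is superfluous for unichain arms, for discounted arms and in the absence of ties.

Apart from elementary facts on Markov chains and dynamic programming, we import two results: the existence of Bellman optimal policies and a bound on rectangular matrix multiplication. No lemma of [3] is used.

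**Road map.** Section 2 gives the definitions. Section 3 presents the algorithm and proves it correct, and Section 4 bounds its cost. Section 5 treats discounting and the Gittins index, and Section 6 concludes. Appendices A and B deal with ties in multichain arms, and Appendix C compares the two proofs.

## 2 Arms and indexability

### 2.1 Arms and policies

An arm has states $[n]=\{1,\dots,n\}$ and two actions, $0$ (rest) and $1$ (activate). Action $a$ has a reward vector $r^a$ and a stochastic matrix $P^a$. Under a penalty $\lambda\in\mathbb R$, playing $a$ in state $i$ earns $r^a_i-\lambda a$.

A policy is a set $\pi\subseteq[n]$ of *active* states; the other states are *passive*. We write $\pi_i\in\{0,1\}$ for its action in state $i$ and $P^\pi$ for its transition matrix. Action $a$ in state $i$ *stays in* a set $S$ if row $i$ of $P^a$ is supported in $S$. A set $S$ is *closed* for $\pi$ if $\pi_i$ stays in $S$ for every $i\in S$.

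A policy is *unichain* if it has one recurrent class, that is, if it does not have two disjoint nonempty closed sets. Otherwise it is *multichain*. An arm is unichain if all its policies are, and multichain otherwise.

### 2.2 Bellman optimality and Whittle index

We keep the definitions of [3]. Fix $\lambda$. The *gain* of a policy is its long-run average reward, and $g^*_i$ denotes the largest gain from state $i$. A policy $\theta$ is *Bellman optimal* if $P^\theta g^*=g^*$ and there is a vector $h^*$ such that, for all $i$,

$$g^*_i+h^*_i=\max_{a\in\{0,1\}}\big(r^a_i-\lambda a+(P^ah^*)_i\big),\quad\text{with the maximum attained at }a=\theta_i. \tag{1}$$

Summing (1) along a trajectory shows that such a policy has gain $g^*$. We use the standard fact that *every finite arm has a Bellman optimal policy for every penalty*. (Take a Blackwell optimal policy and add a large multiple of $g^*$ to its bias; see [12, Section 9.1 and Chapter 10].)

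**Definition 1.** An arm is *indexable* if $\theta\supseteq\theta'$ whenever $\lambda<\lambda'$, $\theta$ is Bellman optimal for $\lambda$, and $\theta'$ is Bellman optimal for $\lambda'$. A value $\lambda_i\in[-\infty,+\infty]$ is the *Whittle index* of state $i$ if every Bellman optimal policy activates $i$ when $\lambda<\lambda_i$ and rests in $i$ when $\lambda>\lambda_i$.

A state has at most one Whittle index. If all states have one, then the arm is indexable: $i\in\theta'$ gives $\lambda_i\ge\lambda'>\lambda$, hence $i\in\theta$.

## 3 Comparison of policies and basic algorithm

### 3.1 Gaps and the maximum principle

The *evaluation equations* of a policy $\pi$, in the unknowns $g\in\mathbb R$ and $h\in\mathbb R^n$, are

$$g+h_i=r^{\pi_i}_i-\lambda\pi_i+(P^\pi h)_i\quad(i\in[n]),\qquad h_1=0. \tag{2}$$

**Lemma 1.** *The linear system (2) is nonsingular if and only if $\pi$ is unichain.*

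*Proof.* Suppose $g+h_i=(P^\pi h)_i$ for all $i$, and $h_1=0$. A largest coordinate of $h$ gives $g\le0$ and a smallest gives $g\ge0$, so $h=P^\pi h$. The sets where $h$ is largest and smallest are then closed. If $\pi$ is unichain they meet, so $h=0$.

If $\pi$ is multichain, the probability $v_i$ of reaching a fixed recurrent class from $i$ is nonconstant and satisfies $v=P^\pi v$. Then $g=0$, $h=v-v_1\mathbf 1$ is a nonzero solution of the homogeneous system. ∎

Let $\pi$ be unichain and let $(g,h)$ solve (2). The *gap* of action $a$ in state $i$, and the *advantage* of activating $i$, are

$$c^a_i=g+h_i-r^a_i+\lambda a-(P^ah)_i,\qquad \alpha^\pi_i(\lambda)=c^0_i-c^1_i .$$

Both are affine in $\lambda$. An action is *tight* if its gap is zero. The actions of $\pi$ are tight. Hence all gaps are nonnegative exactly when $\alpha^\pi(\lambda)$ is nonnegative on $\pi$ and nonpositive outside $\pi$.

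A *split* of $\pi$ at penalty $\lambda$ is a pair $(S,T)$ of disjoint nonempty sets such that

- in each state of $S$, some tight action stays in $S$;
- in each state of $T$, every tight action stays in $T$.

Playing those actions on $S$ and $\pi$ elsewhere makes both sets closed. Thus *a split yields a multichain policy made of tight actions*.

**Lemma 2.** *Fix a penalty and a unichain policy $\pi$, and compute gaps with respect to $\pi$.*

*(i) If all gaps are nonnegative, then every policy made of tight actions is Bellman optimal.*

*(ii) Let $\theta$ be a Bellman optimal policy whose actions have nonnegative gaps. Then either all gaps are nonnegative and $\theta$ is made of tight actions, or there is a split $(S,T)$ such that, on $S$, the actions of $\theta$ are tight and stay in $S$.*

*Proof.* Summing gaps along a trajectory shows that $\pi$ has gain $g$, and that a policy whose actions have nonnegative gaps has gain at most $g$. This applies to every policy in (i), and to a policy of gain $g^*$ in (ii). In both cases $g^*=g\mathbf 1$. Part (i) follows by taking $h^*=h$ in (1).

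For (ii), let $h^*$ satisfy (1) for $\theta$, and put $u=h^*-h$. Then (1) reads

$$u_i=\max_a\big((P^au)_i-c^a_i\big),\quad\text{with the maximum attained at }a=\theta_i .$$

If $u$ is constant, this says that $\min_a c^a_i=c^{\theta_i}_i=0$, which is the first alternative.

Otherwise, let $S$ and $T$ be the disjoint sets where $u$ is largest and smallest. For $i\in S$, the equality $u_i=(P^\theta u)_i-c^{\theta_i}_i$ forces $\theta_i$ to be tight and to stay in $S$. For $i\in T$ and $a$ tight, the inequality $u_i\ge(P^au)_i$ forces $a$ to stay in $T$. ∎

### 3.2 The algorithm

Values of an affine function at $\pm\infty$ are understood as limits.

> **Algorithm 1.** Set $\pi:=[n]$ and $\mu:=-\infty$, and repeat the following round.
>
> 1. If $\pi$ is multichain, return "multichain".
> 2. Let $\nu$ be the smallest real $\lambda\ge\mu$ such that $\alpha^\pi_i(\lambda)=0$ for some $i\in\pi$. If there is none, let $\nu:=+\infty$.
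> 3. If $\mu<\nu$ and $\alpha^\pi_j(\nu)\ge0$ for some $j\notin\pi$, return "not indexable".
> 4. If $\mu<\nu<+\infty$ and $\pi$ has a split at penalty $\nu$, return "multichain".
> 5. If $\nu=+\infty$, set $\lambda_i:=+\infty$ for all $i\in\pi$, and return "indexable" together with $(\lambda_i)_{i\in[n]}$.
> 6. Pick any $\sigma\in\pi$ with $\alpha^\pi_\sigma(\nu)=0$. Set $\lambda_\sigma:=\nu$, $\pi:=\pi\setminus\{\sigma\}$ and $\mu:=\nu$.

There are at most $n+1$ rounds. We say that a round *advances* if $\mu<\nu$.

Without step 4, this is Algorithm 1 of [3]. Step 4 never fires on a unichain arm. If only one state $\sigma$ has zero advantage at $\nu$, then a split makes $\pi\setminus\{\sigma\}$ multichain, and the next round would give the same answer. So step 4 matters only for multichain arms with ties.

### 3.3 Correctness

**Theorem 1.** *Run Algorithm 1 on any arm, breaking ties arbitrarily.*

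*(i) If it returns "indexable", then the arm is indexable and the $\lambda_i$ are its Whittle indices.*

*(ii) If it returns "not indexable", then the arm is not indexable.*

*(iii) If it returns "multichain", then the arm is multichain.*

*In particular, the algorithm decides indexability for every unichain arm.*

*Proof.* Part (iii) holds because steps 1 and 4 each exhibit a multichain policy. The other parts rest on the following invariant.

> Whenever step 2 is reached, $\alpha^\pi(\mu)$ is nonnegative on $\pi$ and nonpositive outside $\pi$.

For $\pi=[n]$, the penalty shifts $g$ and leaves $h$ unchanged. Every advantage thus has slope $-1$, and the invariant holds at $\mu=-\infty$.

Assume that it holds in some round. By the choice of $\nu$, active advantages are positive on $[\mu,\nu)$. If step 3 is passed, passive advantages are negative on $(\mu,\nu]$, because they are affine. So the sign conditions hold at $\nu$, trivially so if $\nu=\mu$. In step 6, both actions in $\sigma$ are tight at $\nu$, so the same pair $(g,h)$ solves (2) for $\pi$ and for $\pi\setminus\{\sigma\}$. If the latter is unichain, the advantages at $\nu$ are therefore unchanged, and the invariant is preserved.

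The same observation gives:

$$\text{every }i\in\pi\text{ with }\alpha^\pi_i(\nu)=0\text{ is removed, with }\lambda_i=\nu,\text{ before the next advancing round.} \tag{3}$$

**Proof of (i).** Fix $\lambda\in\mathbb R$. It lies in the interval $(\mu,\nu]$ of exactly one advancing round. Let $\pi$ be the policy of that round. All its gaps at $\lambda$ are nonnegative. It has no split at $\lambda$: if $\lambda<\nu$, then $\pi$ is the only policy made of tight actions, and if $\lambda=\nu$, this was checked in step 4. By Lemma 2(ii), every Bellman optimal policy for $\lambda$ is made of tight actions.

Passive states have $\lambda_i\le\mu<\lambda$, and active states have $\lambda_i\ge\nu\ge\lambda$. If $\lambda_i<\lambda$, then $i$ is passive and $\alpha^\pi_i(\lambda)<0$, so only resting is tight. If $\lambda_i>\lambda$, then $i$ is active. Its advantage is positive, since a zero would give $\lambda=\nu=\lambda_i$ by (3), so only activating is tight. Hence $\lambda_i$ is the Whittle index of $i$.

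**Proof of (ii).** In the last round $\pi\ne[n]$, so $\mu$ is finite, and $\pi$ is Bellman optimal for $\mu$ by Lemma 2(i). It suffices to find a Bellman optimal policy $\theta\not\subseteq\pi$ for some penalty $\lambda>\mu$.

Suppose first that no passive advantage is positive on $(\mu,\nu)$. As step 3 fired, some $j\notin\pi$ has $\alpha^\pi_j(\lambda)=0$ at a real $\lambda\in(\mu,\nu]$. All gaps at this $\lambda$ are nonnegative, so $\theta=\pi\cup\{j\}$ is Bellman optimal by Lemma 2(i).

Otherwise, some gap is negative at a penalty $\lambda\in(\mu,\nu)$. Let $\theta$ be Bellman optimal for $\lambda$, and suppose that $\theta\subseteq\pi$. Wherever $\theta$ differs from $\pi$, its action has gap $\alpha^\pi_i(\lambda)>0$. Lemma 2(ii) therefore applies, and its second alternative must hold. On $S$ the actions of $\theta$ are tight, so they are those of $\pi$. Then $S$ and $T$ are both closed for $\pi$, which is impossible since $\pi$ is unichain. ∎

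## 4 The subcubic implementation

We count arithmetic operations and comparisons on real numbers. Let $\mathrm{MM}(n,b)$ be the cost of multiplying an $n\times b$ matrix by a $b\times n$ matrix. Le Gall and Urrutia [13, Table 3] proved that the exponent of this product for $b=\lceil n^{0.5286}\rceil$ is at most $2.057085$. In particular,

$$\mathrm{MM}\big(n,\lceil n^{0.5286}\rceil\big)=O(n^{2.0571}). \tag{4}$$

### 4.1 Main idea: postponing the pivots

Consider a family of $O(n)$ linear forms on $\mathbb R^{n+3}$ that includes the coordinate forms. The *tableau* of a basis $B$, taken from this family, is the matrix $M$ whose row $f$ lists the coefficients of the form $f$ in $B$.

If $M_{fe}\ne0$, we can *exchange* $e\in B$ for $f$. Solving row $f$ for $e$ and substituting gives the usual pivot

$$M\ \leftarrow\ M-\frac{1}{M_{fe}}\,M_{:e}\,\big(M_{f:}-\mathbf 1_e^\top\big), \tag{5}$$

where $\mathbf 1_e$ is the unit vector of column $e$. That column is then relabelled $f$.

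**Lemma 3.** *Let $1\le b\le n$. Starting from the coordinate basis, any adaptively chosen sequence of $O(n)$ exchanges and reads of rows or columns can be performed in*

$$O\Big(n^2b+\frac nb\,\mathrm{MM}(n,b)\Big) \tag{6}$$

*operations.*

*Proof.* Store $M$ as $M_0-UV$, where $U$ has fewer than $b$ columns. Reading a row or a column costs $O(nb)$. By (5), an exchange reads one of each, and then appends a column to $U$ and a row to $V$. When $U$ has $b$ columns, subtract $UV$ from $M_0$ and empty $U$ and $V$. This happens $O(n/b)$ times and costs $O(\mathrm{MM}(n,b))$ each time. ∎

We can also *move* from $B$ to any subfamily $B'$ of the same size. While there is some $f\in B'\setminus B$, read row $f$ and bring $f$ into the basis in exchange for some $e\in B\setminus B'$ with $M_{fe}\neq0$. If there is no such $e$, then $f$ is a combination of members of $B\cap B'$, so $B'$ is dependent. Hence at most $\lvert B'\setminus B\rvert$ reads and exchanges either reach $B'$ or show that it is not a basis.

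### 4.2 Application to Whittle index

**Theorem 2.** *Algorithm 1 can be implemented within the bound (6). With $b=\lceil n^{0.5286}\rceil$, it tests indexability and computes the Whittle indices, in the sense of Theorem 1, in $O(n^{2.5286})$ operations. For every choice of $b$, the worst-case cost of this implementation is $\Omega(n^{2.5})$.*

*Proof.* Take the coordinates $g,h_1,\dots,h_n,\lambda,\tau$ and the $2n$ further forms

$$c^a_i=g+h_i-\tau r^a_i+\lambda a-(P^ah)_i .$$

These are the gaps, made homogeneous by $\tau$. For a policy $\pi$, let

$$B_\pi=\{c^{\pi_i}_i:i\in[n]\}\cup\{h_1,\lambda,\tau\}.$$

By Lemma 1, $B_\pi$ is a basis if and only if $\pi$ is unichain. So step 1 is a move to $B_\pi$. It takes at most $n$ exchanges in the first round, and at most one in each later round.

The solution of (2) is the point where $\tau=1$, $\lambda$ is the penalty, and the other forms of $B_\pi$ vanish. The gap of action $a$ in state $i$ is therefore

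$$M_{c^a_i,\tau}+\lambda\,M_{c^a_i,\lambda}.$$

Two column reads thus give all advantages as affine functions of $\lambda$. Steps 2, 3, 5 and 6 then cost $O(n)$.

When step 4 is needed, it takes $O(\lvert Z\rvert)$ reads and exchanges and $O(n\lvert Z\rvert)$ other operations, where $Z=\{i\in\pi:\alpha^\pi_i(\nu)=0\}$ (Lemma 4 in Appendix B). By (3), the sets $Z$ of different advancing rounds are disjoint.

Altogether there are $O(n)$ reads and exchanges and $O(n^2)$ other operations, so Lemma 3 gives (6). By (4), the two terms of (6) are $O(n^{2.5286})$ and $O(n^{0.4714+2.0571})=O(n^{2.5285})$.

For the lower bound, any run in which $[n]$ is unichain makes at least $n$ exchanges, hence at least $\lfloor n/b\rfloor$ full blocks of $b$ exchanges. Each block spends $\Omega(nb^2)$ on reads and $\Omega(n^2)$ on updating $M_0$. The total is $\Omega(n^2b+n^3/b)=\Omega(n^{2.5})$. ∎

As in [3], the lower bound concerns the implementation and not the problem. Better rectangular multiplication improves both implementations equally. The recent preprint [14] obtains $\mathrm{MM}(n,\lceil\sqrt n\rceil)=n^{2+o(1)}$, which turns (6) into $n^{2.5+o(1)}$. We do not rely on it.

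## 5 The discounted case

### 5.1 Reduction to a unichain arm

Let $\beta\in(0,1)$. The optimal discounted value $v$ is the unique solution of

$$v_i=\max_a\big(r^a_i-\lambda a+\beta(P^av)_i\big), \tag{7}$$

and a policy is optimal exactly when it attains all these maxima [12, Chapter 6]. Indexability and indices are defined as in Definition 1, with this notion of optimality.

We use the classical restart construction. Let $\tilde P^a_{ij}=\beta P^a_{ij}+(1-\beta)\mathbb 1_{\{j=1\}}$. Every nonempty closed set of the new arm contains state $1$. So this arm is unichain, and its optimal gain is a constant $g^*$. If $h^*$ solves (1) for the new arm, then substitution shows that

$$v=h^*+\Big(\frac{g^*}{1-\beta}-h^*_1\Big)\mathbf 1$$

solves (7), with the same maximizing actions. The Bellman optimal policies of the new arm are therefore the optimal policies of the discounted arm. Theorems 1 and 2 give the following.

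**Corollary 3.** *For every discounted arm, one can decide indexability, and compute the Whittle indices if the arm is indexable, in $O(n^{2.5286})$ operations.*

### 5.2 Gittins index

A rested arm has $P^0=I$ and $r^0=0$. Put $q_i(\lambda)=r^1_i-\lambda+\beta(P^1v)_i$. Then (7) reads $v_i=\max(q_i,\beta v_i)$, and in particular $v_i\ge0$. So activating is the only optimal action when $q_i>0$, and resting is the only one when $q_i<0$.

Since $v$ is continuous and nonincreasing in $\lambda$, the function $q_i$ decreases strictly from $+\infty$ to $-\infty$. The arm is thus indexable, and $\lambda_i$ is the root of $q_i$. This is the charge at which activating once and then stopping optimally breaks even, which is the Gittins index. Corollary 3 computes all these indices in $O(n^{2.5286})$ operations.

## 6 Conclusion

The subcubic bound for Whittle and Gittins indices follows from two facts. The maximum principle shows that the signs of the advantages along the sweep determine the optimal policies. The sweep itself consists of $O(n)$ simplex pivots, which can be applied in batches. We have not improved the exponent, and we have not revisited the constant $2/3$ or the experiments of [3].

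## Appendix A. A counterexample with ties

Step 4 cannot be omitted for multichain arms. Consider the following deterministic arm, where each entry gives the next state and the reward before penalty.

| State | Rest | Activate |
|---|---|---|
| 1 | to 2, reward $0$ | to 3, reward $-2$ |
| 2 | to 3, reward $-2$ | to 1, reward $0$ |
| 3 | to 3, reward $0$ | to 3, reward $0$ |
| 4 | to 3, reward $0$ | to 1, reward $1$ |

For both $\{1,2,3,4\}$ and $\{1,2,3\}$, we have $g=-\lambda$ and $(h_1,h_2,h_3)=(0,0,2)$. The advantages are $(-\lambda,-\lambda,-\lambda,-1-\lambda)$.

The algorithm of [3] therefore removes state 4 at penalty $-1$, and passes its test at penalty $0$. It allows ties to be broken arbitrarily, so it may then remove states $2,1,3$ in this order. Every policy that it visits has the single recurrent class $\{3\}$. It returns "indexable", with indices $(0,0,0,-1)$.

However, $\{1,2,3\}$ is Bellman optimal for $\lambda=-1/2$ by Lemma 2(i). For $\lambda=0$, the policy $\{2,4\}$ is Bellman optimal: it satisfies (1) with $g^*=0$ and its own bias $h^*=(0,0,0,1)$. Since $\{2,4\}\not\subseteq\{1,2,3\}$, the arm is not indexable. Step 4 stops at penalty $0$, on the split $S=\{1,2\}$, $T=\{3\}$.

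## Appendix B. Testing for a split

**Lemma 4.** *Step 4 can be carried out, starting and ending in the basis $B_\pi$, with $O(\lvert Z\rvert)$ reads and exchanges and $O(n\lvert Z\rvert)$ other operations, where $Z=\{i\in\pi:\alpha^\pi_i(\nu)=0\}$.*

*Proof.* The set $Z$ is nonempty. Since step 3 was passed, the only tight action outside $Z$ is that of $\pi$. The idea is to observe the arm only on $Z$ and on one recurrent state.

Let $p$ be the stationary distribution of $\pi$. The form $g-\sum_ip_ic^{\pi_i}_i$ involves only $\lambda$ and $\tau$, so row $g$ of the tableau displays $p$. Choose $\rho$ with $p_\rho>0$, and let $Y=Z\cup\{\rho\}$. From any state, $\pi$ reaches $\rho$, and hence $Y$, almost surely.

For $i,j\in Y$, let $Q^a_{ij}$ be the probability that the first return to $Y$ is at $j$, when one plays $a$ in $i$ and then follows $\pi$. Consider

$$B'=\{c^{\pi_i}_i:i\notin Y\}\cup\{h_j:j\in Y\}\cup\{g,\lambda,\tau\}.$$

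Suppose that $g$, $\lambda$, $\tau$ and the $c^{\pi_i}_i$ with $i\notin Y$ all vanish. Then $h_k$ is the expected value of $h$ at the first visit to $Y$, starting from $k$ and following $\pi$. So $h$ is determined by its values on $Y$, which shows that $B'$ is a basis. At such a point we also have

$$c^a_i=h_i-\sum_{j\in Y}Q^a_{ij}h_j\qquad(i\in Y).$$

The tableau of $B'$ therefore displays $Q^0$ and $Q^1$. Moving to $B'$, reading $2\lvert Y\rvert$ rows and moving back takes $O(\lvert Y\rvert)$ reads and exchanges.

Call row $i$ of $Q^a$ tight if $a$ is tight in $i$. Let $T_0\subseteq Y$ be the set reachable from $\rho$ through tight rows. Let $S_0$ be the largest subset of $Y\setminus T_0$ in which every state has a tight row supported in that subset. A graph search finds $T_0$. To find $S_0$, delete $T_0$, mark each row that gives positive probability to a deleted state, and keep deleting states whose tight rows are all marked. Both computations cost $O(\lvert Y\rvert^2)$. We claim that a split exists if and only if $S_0\ne\emptyset$.

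Let $(S,T)$ be a split. As $T$ is closed for $\pi$, it contains $\rho$, and hence $T_0$. The tight actions that stay in $S$ agree with $\pi$ outside $Y$. So $S\cap Y$ is nonempty, and each of its states has a tight row supported in $S\cap Y$. Thus $S\cap Y\subseteq S_0$.

Conversely, suppose that $S_0\ne\emptyset$, and choose in each of its states a tight action whose row is supported in $S_0$. Let $S$ be the set reachable from $S_0$ by playing these actions on $S_0$ and $\pi$ outside $Y$. Let $T$ be the set reachable from $\rho$ by tight actions. Then $S\cap Y=S_0$ and $T\cap Y=T_0$. If $S$ and $T$ shared a state, following $\pi$ from it until $Y$ is reached would give a state of $S_0\cap T_0=\emptyset$. Hence $(S,T)$ is a split. ∎

## Appendix C. Comparison with the proof of [3]

| Task | In [3] | Here |
|---|---|---|
| Identifying optimal policies | Three characterizations of indexability, a sign lemma, and three lemmas on gains, biases and uniqueness | Lemma 2 |
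| Initialization | Fast matrix inversion | Exchanges |
| Updating advantages | Sherman–Morrison recursions for a matrix and two vectors | The pivot (5) |
| Subcubic cost | Reordered recursions, periodic recomputation, and Woodbury's formula with a further inversion | Storing $M$ as $M_0-UV$ |
| Discounting | A parallel derivation with modified matrices | Restart reduction |
| Ties in multichain arms | The claim can fail (Appendix A) | Step 4 and Lemma 4 |

The last appendix of [3] argues that updating the full tableau, as in [5, 6], does not directly give a subcubic algorithm, because the order of the pivots is not known in advance. Lemma 3 does not need this order: it keeps every row and column available and only postpones the subtractions.
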